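\documentclass[draftcls,onecolumn,11pt]{IEEEtran}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{One Search Shows that Normalized Information Distance is Not
Semicomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The normalized information distance (NID) is the ideal, defined by
Kolmogorov complexity, behind similarity measures based on data
compression. Terwijn, Torenvliet, and Vit\'anyi proved that it is neither
lower nor upper semicomputable. Their proof, and the short proofs found
since, treat the two directions separately. We obtain both from a single
search, with no incompressible strings and no estimate of the complexity of
a string by its length. A short supplement excludes semicomputable
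approximations with any constant error below $1/2$, a result whose upper
half was previously derived from a combinatorial game.

{\em Index Terms}---
Kolmogorov complexity, normalized information distance, semicomputability,
elementary proof.
\end{abstract}

\section{Introduction}\label{sect.intro}

Kolmogorov complexity \cite{Ko65} gives rise to a distance between strings:
the number of bits needed to compute either one from the other
\cite{BGLVZ98}. Dividing by the larger of the two complexities yields the
normalized information distance (NID) of \cite{Li04}, see \eqref{eq.nid}.
In applications such as clustering, a compression program stands in for the
complexity \cite{CV05}. Whether the NID itself can be approached by an
algorithm from one side was asked in \cite{Li04,LiVi08}. Terwijn,
Torenvliet, and Vit\'anyi \cite{TTV} gave the answer.

\begin{theorem}\label{thm.main}
Let $e$ be the NID.

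(i) $e$ is not lower semicomputable.

(ii) $e$ is not upper semicomputable.
\end{theorem}

Adding a computable function preserves either kind of semicomputability, so
the corollary drawn in \cite{TTV} follows.

\begin{corollary}
The NID is not the sum of a computable and a semicomputable function.
\end{corollary}

The proof of (i) in \cite{TTV} rests on time-bounded complexity and
time-bounded symmetry of information. The simplest earlier proof of the
theorem that we know is due to Ambos-Spies, Merkle, and Terwijn
\cite[Section~3]{AMT}, and was condensed by Bauwens and Blinnikov
\cite{BB}. It consists of two arguments. For (i), an incompressible string
and the bound $n+O(\log n)$ on the complexity of $n$-bit strings provide a
distant pair of each large length $n$. One searches for such a pair, and
the two strings found are close after all, because they compute each other.
For (ii), one reads a lower bound on the complexity of $y$ from $e(y,y)$,
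and refutes it by a second search, that of Berry's paradox.

In Section~\ref{sect.main} we drop the requirement of equal lengths. We fix
$x$ and let $y$ grow. Then \emph{every} large $y$ is a witness, for both
directions at once. This removes the incompressible strings, the bound
$n+O(\log n)$, and the second search. One crude inequality, (K4) below,
both supplies the distant pairs and gives the estimate in Berry's paradox.
Two ideas are kept from the earlier work: the use of $e(y,y)$ is from
\cite{TTV}, and the observation that strings found by a search compute each
other is from \cite{AMT}. The earlier proofs also show that (i) remains
true when $e$ is restricted to pairs of equal length. Ours does not give
that refinement.

Section~\ref{sect.approx} is not needed for Theorem~\ref{thm.main}. It
gives a short proof of a strengthening from \cite{BB}, and covers plain
complexity as well.

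\section{Preliminaries}\label{sect.prel}

List the binary strings by length, and lexicographically within each
length, and identify them with $0,1,2,\ldots$ in that order. In expressions
such as $x+1$, $2^{-x}$, and $y\to\infty$, the letters stand for these
numbers, not for lengths.

A real-valued function is \emph{lower semicomputable} if it is the
pointwise limit of a nondecreasing, uniformly computable sequence of
rational-valued functions. With ``nonincreasing'' we get \emph{upper
semicomputable}, and \emph{semicomputable} means one or the other. Thus the
true statements $g(x,y)>r$, with $r$ rational, can be effectively
enumerated if $g$ is lower semicomputable. The same holds for $g(x,y)<r$ if
$g$ is upper semicomputable.

Fix any optimal prefix machine $U$, see \cite{LiVi08}. Write $K(y|x)$ for
the least length of a program $p$ with $U(p,x)=y$, and $K(y)$ for the case
where $x$ is empty. Optimality means that no other prefix machine improves
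on these lengths by more than an additive constant. The NID is
\begin{equation}\label{eq.nid}
e(x,y)=\frac{\max\{K(x|y),K(y|x)\}}{\max\{K(x),K(y)\}}.
\end{equation}
We use four immediate consequences of the definition of $K$.
\begin{itemize}
\item[(K1)] $K(y|x)\geq 1$. A prefix-free set containing the empty program
contains no other, and so cannot describe all $y$.
\item[(K2)] $K(y)\to\infty$ as $y\to\infty$. There are only finitely many
programs of each length.
\item[(K3)] $K(f(x)|x)=O(1)$ on the domain of any fixed partial computable
$f$. Use the machine that applies $f$ to the condition.
\item[(K4)] $K(y)\leq K(y|x)+x+O(1)$. Use the machine that reads $1^x0p$
and runs $U(p,x)$.
\end{itemize}

\section{The NID is not semicomputable}\label{sect.main}

Consider the two inequalities
\begin{equation}\label{eq.tests}
e(x,y)>\tfrac12, \qquad\qquad e(y,y)<2^{-x}.
\end{equation}

\begin{lemma}\label{lem.both}
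(a) For each $x$, both inequalities hold for all large $y$.

(b) For each computable, strictly increasing $f$, both inequalities fail at
$y=f(x)$ for all large $x$.
\end{lemma}

\begin{IEEEproof}
(a) Fix $x$ and let $y\to\infty$. By (K2), $K(y)\to\infty$, so eventually
$K(y)\geq K(x)$. Then (K4), and (K3) for the identity, give
\begin{equation}\label{eq.fixed}
e(x,y)\geq\frac{K(y)-x-O(1)}{K(y)}\to 1,
\qquad
e(y,y)=\frac{O(1)}{K(y)}\to 0.
\end{equation}

(b) Let $y=f(x)$ and $x\to\infty$, so that again $K(y)\to\infty$. By (K3)
for $f$ and $f^{-1}$, both $K(y|x)$ and $K(x|y)$ are bounded. Hence
$K(y)\leq x+O(1)$ by (K4). With (K1) we get
\begin{equation}\label{eq.moving}
e(x,y)\leq\frac{O(1)}{K(y)}\to 0,
\qquad
e(y,y)\geq\frac{1}{x+O(1)},
\end{equation}
and the last fraction eventually exceeds $2^{-x}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm.main}]
If $e$ is lower (upper) semicomputable, we can enumerate the pairs $(x,y)$
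that satisfy the first (second) inequality in \eqref{eq.tests}. For
$x=0,1,2,\ldots$ in turn, take the first pair $(x,y)$ in this enumeration
with $y$ larger than all earlier values of $f$, and put $f(x)=y$. Such a
pair exists by Lemma~\ref{lem.both}(a). So $f$ is computable and strictly
increasing, and it contradicts Lemma~\ref{lem.both}(b).
\end{IEEEproof}

\section{The NID is not close to a semicomputable function}
\label{sect.approx}

The next statement is due to Bauwens and Blinnikov \cite{BB}. They obtain
its lower half from the search in \cite{AMT}. They derive its upper half
from a stronger theorem, on the total variation of limit approximations,
which is proved by a game. Here that half takes one paragraph.

\begin{lemma}\label{lem.approx}
Let $0\leq\delta<\frac12$. No semicomputable $g$ satisfies
$|g(x,y)-e(x,y)|\leq\delta$ for all $x,y$.
\end{lemma}

\begin{IEEEproof}
Suppose such a $g$ is lower semicomputable. By \eqref{eq.fixed}, for each
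$x$ we have $g(x,y)>\frac12$ for all large $y$. The search above gives a
computable, strictly increasing $f$ with $g(x,f(x))>\frac12$ for all $x$.
Then $e(x,f(x))>\frac12-\delta>0$, contrary to \eqref{eq.moving}.

Suppose $g$ is upper semicomputable. For each $j\geq0$, \eqref{eq.moving}
with $f(x)=x+j$ shows that $e(x,x+j)\to0$. So for each $n$, all large $x$
satisfy
\[
g(x,x+j)<\tfrac12 \qquad (0\leq j<2^n).
\]
These are finitely many enumerable conditions, so from $n$ we can compute
an $x_n$ that meets them. Each of the $2^n$ numbers $x_n+j$, including
$x_n$, has complexity at most $n+O(\log n)$: give $n$ in self-delimiting
form, and then $j$ in $n$ bits. One of them, $y_n$, has
$K(y_n|x_n)\geq n$, since fewer than $2^n$ programs are shorter than $n$.
Therefore
\[
\frac{n}{n+O(\log n)}\leq e(x_n,y_n)<\tfrac12+\delta,
\]
which is false for large $n$.
\end{IEEEproof}

This proof uses only the left halves of \eqref{eq.fixed} and
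\eqref{eq.moving}, and so avoids (K1), the one fact that can fail for plain
complexity. With $\delta=0$ it therefore gives Theorem~\ref{thm.main} for
plain complexity too. (There the denominator of \eqref{eq.nid} vanishes for
at most one pair, at which $e$ may be given any value.)

\section{Open Problem}

It was conjectured in \cite{TTV} that every computable approximation
converging to $e$ changes direction unboundedly often as the pair of
strings varies. This was proved in \cite{AMT}, and a lower bound of
$\Omega(n/\log n)$ changes for strings of length at most $n$ was obtained
in \cite{BB}. Both proofs are much longer than the one above. Can
unboundedness be obtained by iterating a search like that of
Section~\ref{sect.main}?

\end{document}
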